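\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ty}{\widetilde y}

\begin{document}

\begin{center}
\Large\textbf{A Sharp Criterion for Unpredictable Motions in Drive--Response Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Abstract}
\end{center}

\noindent
We determine which motions of a drive system a coupling must distinguish in order
to pass unpredictability to the response. It is enough to distinguish the motions of
one sensitive set, and every unpredictable drive has such a set with two elements.
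Conversely, if the drive generates a flow with an invariant measure of full support,
then no other sets have this property, even for smooth responses that forget their
initial data. In particular, such a drive transmits unpredictability through every
nowhere trivial coupling if and only if it is weakly mixing. The response is only
required to have a bounded solution. For synchronized systems we obtain necessary and
sufficient conditions on the individual response. We also prove that one scalar
signal suffices, in every dimension, for almost all gains and biases. A parametrically
forced Lorenz system is treated as an example.

\vspace{0.2cm}
\noindent\textbf{Keywords:} Unpredictable solution; Poincar\'e chaos; Sensitive set;
Weak mixing; Generalized synchronization; Lorenz system

\section{Introduction}

Unpredictable trajectories were defined by Akhmet and Fen \cite{AF16}. Such a
trajectory is Poisson stable, and its returns are followed by deviations of a fixed
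size. One trajectory of this kind makes the dynamics on its closure sensitive, and the
resulting behavior is known as Poincar\'e chaos.

The notion has been carried over to general semiflows and their products
\cite{Miller,Thakur}. For differential equations, unpredictable solutions have been
constructed in systems with hyperbolic linear parts \cite{AF17,AF18} and in neural
networks \cite{Fen21}. Another approach applies to a drive
\begin{equation}\label{drive}
x'(t)=F(x(t))
\end{equation}
and a response
\begin{equation}\label{resp}
y'(t)=G(x(t),y(t)),
\end{equation}
with continuous $F:\R^p\to\R^p$ and $G:\R^p\times\R^q\to\R^q$. It relies on
generalized synchronization (GS) \cite{Rulkov,Kocarev}, meaning that
$\|y(t)-\psi(x(t))\|\to0$ as $t\to\infty$ for a continuous map $\psi$. According to
the criterion of Tokmak Fen, Fen and Akhmet \cite{TFA}, the response inherits an
unpredictable solution from the drive if GS occurs on a compact invariant set
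$\Lambda_x\times\Lambda_y$ and there are $L_1,L_2>0$ such that, on this set,
\begin{itemize}
\item[\textbf{(A1)}] $\|G(\xi_1,\eta)-G(\xi_2,\eta)\|\ge L_1\|\xi_1-\xi_2\|$,
\item[\textbf{(A2)}] $\|G(\xi,\eta_1)-G(\xi,\eta_2)\|\le L_2\|\eta_1-\eta_2\|$.
\end{itemize}
GS was later used for the same purpose in Hopfield networks \cite{Hopfield}.

Condition (A1) asks the coupling to distinguish any two states of the drive at every
state of the response. It cannot hold if $q$ is smaller than the Hausdorff dimension
of $\Lambda_x$. Some condition of this type is unavoidable, however. If the drive
contains a periodic clock and the coupling reads only the clock, the response may be
periodic. We therefore ask \emph{which motions of the drive have to be distinguished}.

Theorem \ref{main} gives the answer. For any unpredictable drive and any response with
a bounded solution, it suffices to distinguish the motions of one sensitive set.
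Neither GS nor (A2) is needed. If the drive generates a flow with an invariant measure
of full support, then for every set that is not sensitive we construct a smooth
response that distinguishes its motions and has no unpredictable solution. This class
of drives includes the minimal and the Devaney chaotic ones. Within it, weak mixing is
exactly the property that allows (A1) to be replaced by nonconstancy of
$G(\cdot,\eta)$ (Corollary \ref{wm}). Theorem \ref{gs} gives necessary and sufficient
conditions for an individual response under GS. Theorem \ref{generic} shows that our
condition, unlike (A1), is generic in every dimension.

The tools come from topological dynamics. Sensitive sets are due to Ye and Zhang
\cite{YZ}, and Lemma \ref{basic} is a version for flows of their observations. Lemma
\ref{lift} combines the classical lifting of recurrence \cite{Furstenberg} with the
lifting of sensitivity through semi-open maps (see \cite{GW93,YY}). It is related to
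the theorem of Glasner and Weiss that local equicontinuity passes to factors
\cite{GW00}. For minimal maps, Huang, Lu and Ye \cite{HLY} identified the maximal
sensitive sets with the fibers of the maximal equicontinuous factor. Without
minimality, equicontinuous factors may be defined only on the transitive points, and
their relation to weak mixing was established by Huang and Ye \cite{HY} and Keller
\cite{Keller}. Lemma \ref{phase} belongs to this line of work, and its first step
follows F{\o}lner's argument on difference sets \cite{Folner}. All three lemmas are
proved below. To our knowledge, the characterization in Theorem \ref{main}, the
construction behind its converse part, and the genericity theorem are new.

\section{Preliminaries}

Norms of vectors are Euclidean, and $\langle\cdot,\cdot\rangle$ is the real inner
product on $\C^d=\R^{2d}$. Spaces of continuous functions on $\R$ carry the metrizable
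topology of uniform convergence on compact sets and the shift flow
$(\sigma^th)(s)=h(s+t)$. The set of limit points of $\sigma^th$ as $t\to\infty$ is
denoted by $\omega(h)$. It is compact and invariant if $h$ is bounded and uniformly
continuous. The symbols $\sigma^t$ and $\omega$ are also used for other flows.

\begin{definition}[\cite{AF18}]\label{unp}
A bounded, uniformly continuous function $h$ on $\R$ is \emph{unpredictable} if there
are $\epsilon_0,r>0$ and sequences $\mu_n\to\infty$, $\nu_n\to\infty$ for which
$\sigma^{\mu_n}h\to h$, while $\|h(t+\mu_n)-h(t)\|\ge\epsilon_0$ whenever
$|t-\nu_n|\le r$.
\end{definition}

An unpredictable $h$ belongs to $\omega(h)$. A Bohr almost periodic function is never
unpredictable, since a convergent sequence of its translates converges uniformly on
$\R$. We will use the following test. Suppose that $h$ is bounded and uniformly
continuous, that $\mu_n,s_n\to\infty$, and that
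\begin{equation}\label{test}
\sigma^{\mu_n}h\to h,\qquad \sigma^{s_n}h\to h_0,\qquad
\sigma^{s_n+\mu_n}h\to h_1,\qquad h_0(t_*)\ne h_1(t_*).
\end{equation}
Then $\|h_1-h_0\|$ is bounded away from zero near $t_*$. Hence, after finitely many
terms are dropped, $h$ is unpredictable with the sequences $\mu_n$ and
$\nu_n=s_n+t_*$.

From now on $x$ is a fixed unpredictable solution of \eqref{drive}, and
$X=\omega(x)$. The elements of $X$ are solutions of \eqref{drive}, and
$\Lambda_x=\{a(0):a\in X\}$ is the closure of the trajectory of $x$. For $a\in X$, a
\emph{response to $a$} is a solution of $y'=G(a(t),y)$. By a solution of \eqref{resp}
we mean a response to $x$. For open sets $U,V\subset X$ put
\[
N(x,U)=\{t:\sigma^tx\in U\},\qquad N(V,U)=\{t:\sigma^tV\cap U\ne\emptyset\}.
\]
Since the orbit of $x$ is dense, $N(V,U)=N(x,U)-N(x,V)$. The flow on $X$ is
\emph{weakly mixing} if $N(V_1,U_1)\cap N(V_2,U_2)\neq\emptyset$ for all nonempty open
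$V_1,U_1,V_2,U_2$.

\begin{definition}[cf. \cite{YZ}]
A nonempty set $A\subset X$ is \emph{sensitive} if
$\bigcap_{j=1}^lN(V,U_j)\ne\emptyset$ for every nonempty open $V\subset X$, all
$a_1,\dots,a_l\in A$, and all open neighborhoods $U_j$ of $a_j$.
\end{definition}

We allow sets with one element, which are always sensitive.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If $\bigcap_{j=1}^lN(V,U_j)$ is nonempty, then it is unbounded above.
\item[(ii)] There is a sensitive pair $\{a,b\}$ with $a(0)\ne b(0)$.
\item[(iii)] The set $A=X$ is sensitive if and only if the flow on $X$ is weakly mixing.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_n,\nu_n$ be the sequences of Definition \ref{unp} for $x$.

(i) Let $t$ lie in the intersection, and choose $t_j$ with $\sigma^{t_j}x\in V$ and
$\sigma^{t+t_j}x\in U_j$. For large $n$ we have $\sigma^{t+\mu_n+t_j}x\in U_j$ for all
$j$, so $t+\mu_n$ lies in the intersection.

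(ii) Along a subsequence, $\sigma^{\nu_n}x\to a$ and $\sigma^{\nu_n+\mu_n}x\to b$,
where $\|a(0)-b(0)\|\ge\epsilon_0$. Given $V$, choose $s\in N(x,V)$. For large $n$
both $\sigma^sx$ and $\sigma^{s+\mu_n}x$ lie in $V$, and their images under
$\sigma^{\nu_n-s}$ tend to $a$ and $b$.

(iii) Under weak mixing there is $s\in N(V_1,V_2)\cap N(U_1,U_2)$, and
\[
\emptyset\ne N(V_1\cap\sigma^{-s}V_2,\,U_1\cap\sigma^{-s}U_2)
\subset N(V_1,U_1)\cap N(V_2,U_2).
\]
By induction, all finite intersections of such sets are nonempty, so $X$ is sensitive.
Conversely, let $X$ be sensitive and choose $s$ with
$V=V_1\cap\sigma^{-s}V_2\ne\emptyset$. Then $N(V,U_1)\cap N(V,\sigma^{-s}U_2)$ is a
nonempty subset of $N(V_1,U_1)\cap N(V_2,U_2)$.
\end{proof}

Two conditions on the drive will be assumed only where they are mentioned.
\begin{itemize}
\item[\textbf{(D1)}] There is an invariant Borel probability measure $P$ on $X$ with
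full support.
\item[\textbf{(D2)}] Distinct elements of $X$ take distinct values at $t=0$.
\end{itemize}
Condition (D1) holds, for instance, if $X$ is minimal or its periodic orbits are
dense. Ergodicity is not required. Condition (D2) holds if $F$ is locally Lipschitz.

Let $\Omega$ be a compact metric space with a flow, and let $\pi:\Omega\to X$ be a
continuous surjection commuting with the flows. Call a closed invariant set
$Y\subset\Omega$ \emph{irreducible} if $\pi(Y)=X$ and no proper closed invariant subset
of $Y$ is mapped onto $X$. Irreducible sets exist by Zorn's lemma, because the fibers
of $\pi$ are compact.

\begin{lemma}\label{lift}
Let $Y$ be irreducible, and let $z\in Y$ satisfy $\pi(z)=x$.
\begin{itemize}
\item[(i)] $\omega(z)=Y$.
\item[(ii)] If $\{a_1,\dots,a_l\}$ is sensitive, then there are $z_0,\dots,z_l\in Y$
and sequences $s_n\to\infty$, $\mu_{n,j}\to\infty$ such that, for $1\le j\le l$,
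\[
\pi(z_j)=a_j,\qquad \sigma^{\mu_{n,j}}z\to z,\qquad \sigma^{s_n}z\to z_0,\qquad
\sigma^{s_n+\mu_{n,j}}z\to z_j .
\]
\item[(iii)] Under \textup{(D1)}, $Y$ carries an invariant probability measure with
full support.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $\omega(z)\subset Y$ is closed and invariant, and its image is
$\omega(x)=X$.

(ii) We first show that $\pi(W)$ has interior points whenever $W$ is nonempty and open
in $Y$. Take a nonempty open $W_0$ with $\overline{W_0}\subset W$. By (i), every point
of $Y\cap\pi^{-1}(x)$ visits $W_0$. This compact fiber is therefore covered by a
finite union $O$ of translates of $W_0$. The set $X\setminus\pi(Y\setminus O)$ is an
open neighborhood of $x$, and it is covered by finitely many translates of the closed
set $\pi(\overline{W_0})$. Hence $\pi(\overline{W_0})$ has interior points.

Let $W_n\subset Y$ and $U_{n,j}\subset X$ be the open balls of radius $1/n$ about $z$
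and $a_j$. Apply sensitivity and Lemma \ref{basic}(i) to the interior of $\pi(W_n)$.
This gives $s_n\ge n$ for which all the open sets
$W_n\cap\pi^{-1}(\sigma^{-s_n}U_{n,j})$ are nonempty. By (i), the $j$-th of them
contains $\sigma^{\mu_{n,j}}z$ for some $\mu_{n,j}\ge n$. It remains to pass to a
subsequence along which $\sigma^{s_n}z$ and all $\sigma^{s_n+\mu_{n,j}}z$ converge.

(iii) By the Hahn--Banach and Riesz theorems, some probability measure on $Y$ projects
to $P$. A weak limit point of its time averages is invariant and also projects to $P$.
Its support is closed, invariant and mapped onto $X$, so it equals $Y$.
\end{proof}

The next lemma attaches a convex set of rotating phases to each motion of the drive,
in such a way that the motions of a given non-sensitive set have no phase in common.

\begin{lemma}\label{phase}
Assume \textup{(D1)}, and let $\{a_1,\dots,a_l\}\subset X$ not be sensitive. Then there
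are $d\ge1$, a real diagonal $d\times d$ matrix $D$, and a compact set
$\Gamma\subset X\times\C^d$ whose sections $\Gamma(a)$, $a\in X$, are nonempty and
convex, such that
\[
\Gamma(\sigma^ta)=e^{\ii tD}\Gamma(a),\qquad \Gamma(x)\text{ is a single point},\qquad
\bigcap_{j=1}^l\Gamma(a_j)=\emptyset .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: correlations.} Let $\Pi_\lambda$ be the orthogonal projection of
$L^2(P)$ onto the space of those $f$ with $f\circ\sigma^t=e^{\ii\lambda t}f$ for all
$t$. The set $\Sigma=\{\lambda\in\R:\Pi_\lambda\ne0\}$ is countable. Put
$\iota(t)=(e^{\ii\lambda t})_{\lambda\in\Sigma}$, and let $K$ be the closure of
$\iota(\R)$. This is a compact metrizable abelian group. We write it additively and
denote its Haar probability measure by $m$. With
$M(f)=\lim_{T\to\infty}\frac1{2T}\int_{-T}^Tf(t)\,dt$, we have
$M(f\circ\iota)=\int f\,dm$ for $f\in C(K)$.

For open $V,U\subset X$ let $c_{V,U}(t)=P(V\cap\sigma^{-t}U)$. By the spectral theorem,
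$c_{V,U}$ is the Fourier transform of a finite complex measure. The atoms of that
measure define a function $\bar c_{V,U}\in C(K)$ through the absolutely convergent
series
\[
\bar c_{V,U}(\iota(t))=\sum_{\lambda\in\Sigma}(\Pi_\lambda1_U,1_V)_{L^2}\,e^{\ii\lambda t}.
\]
Wiener's lemma, applied to the continuous part of the measure, gives
\begin{equation}\label{wiener}
M\big(|c_{V,U}-\bar c_{V,U}\circ\iota|\big)=0 .
\end{equation}
Thus $\int f\,\bar c_{V,U}\,dm=M((f\circ\iota)\,c_{V,U})$ for $f\in C(K)$. Taking
$f\ge0$, we see that $\bar c_{V,U}\ge0$ and that inequalities between translates of
the functions $c$ pass to the functions $\bar c$.

If $t\in N(V,U)$, then $V'=V\cap\sigma^{-t}U$ is nonempty and open, and
$c_{V,U}(t+s)\ge c_{V',V'}(s)$ for all $s$. Therefore
\begin{equation}\label{positive}
\bar c_{V,U}(\iota(t))\ge\bar c_{V',V'}(0)=\sum_{\lambda}\|\Pi_\lambda1_{V'}\|^2
\ge P(V')^2>0\qquad\text{for }t\in N(V,U).
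\end{equation}

\emph{Step 2: phases in $K$.} Consider the flow
$(a,g)\mapsto(\sigma^ta,g+\iota(t))$ on $X\times K$. Let $Z$ be the orbit closure of
$(x,0)$, let $Z(a)\subset K$ be its sections, and put $H=Z(x)$. Write $Z+h$ for the
translate of $Z$ in the second variable. For $h\in H$, the orbit closure of $(x,h)$ is
$Z+h$, so $Z+h\subset Z$. Hence $H$ is a closed subsemigroup of a compact group, and
so it is a subgroup. It follows that $Z+h=Z$ for all $h\in H$.

Consequently, each $Z(a)$ is a nonempty union of cosets of $H$. Moreover, every point
over $x$ has a dense orbit in $Z$, so $Z$ is irreducible. By Lemma \ref{lift}(iii), it
carries an invariant probability measure $Q$ with full support. The projection of $Q$
to $K$ is invariant under the dense subgroup $\iota(\R)$, and so it equals $m$.

\emph{Step 3: the sets $Z(a_j)$ have no common point.} Suppose that $g_0$ belongs to
all of them. Let $V$ be nonempty and open, and let $U_j$ be open neighborhoods of
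$a_j$. For open $U\subset X$, let $E(U)$ be the closure of $\iota(N(x,U))$. It contains
the projection of $Z\cap(U\times K)$ to $K$. In particular, $E=E(V)$ has $m(E)>0$.

Choose a compact neighborhood $B$ of $0$ such that
$\|1_E(\cdot+h)-1_E\|_{L^1(m)}<m(E)/l$ for $h\in B$. The compact sets
$C_j=E(U_j)\cap(g_0+B)$ satisfy $m(C_j)\ge Q(U_j\times(g_0+B))>0$. Define
\[
f_j(g)=\frac1{m(C_j)}\int_{C_j}1_E(h-g)\,dm(h).
\]
These convolutions are continuous, and $\|f_j-1_{g_0-E}\|_{L^1(m)}<m(E)/l$. The zeros
of $f_j$ in $g_0-E$ therefore form a set of measure less than $m(E)/l$. Hence the open
set $O=\bigcap_j\{f_j>0\}$ is nonempty. For each $j$,
\[
O\subset C_j-E\subset E(U_j)-E(V)=\overline{\iota(N(V,U_j))}.
\]
By \eqref{positive}, each of the open sets $O\cap\{\bar c_{V,U_j}>0\}$ is dense in
$O$, so they have a common point. Together with \eqref{wiener}, this gives
\[
M\Big(\prod_{j=1}^lc_{V,U_j}\Big)=\int_K\prod_{j=1}^l\bar c_{V,U_j}\,dm>0 .
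\]
Thus $\bigcap_jN(V,U_j)\ne\emptyset$. Since $V$ and the $U_j$ were arbitrary,
$\{a_1,\dots,a_l\}$ is sensitive, contrary to the hypothesis.

\emph{Step 4: reduction to finite dimension.} List the characters of $K$ that are
trivial on $H$ as $\chi_1,\chi_2,\dots$, repetitions being allowed, and write
$\chi_n(\iota(t))=e^{\ii\lambda_nt}$. Let $\Gamma_d(a)\subset\C^d$ be the convex hull
of the image of $Z(a)$ under $(\chi_1,\dots,\chi_d)$. The set $\Gamma_d$ with these
sections is compact by Carath\'eodory's theorem. It has the required invariance with
$D=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, and
$\Gamma_d(x)=\{(1,\dots,1)\}$.

Suppose that $\bigcap_j\Gamma_d(a_j)\ne\emptyset$ for every $d$. Then there are
probability measures $m_{d,j}$ on $Z(a_j)$ such that $\int\chi_n\,dm_{d,j}$ is
independent of $j$ for $n\le d$. Pass to weak limits $m_j$ along a subsequence of the
values of $d$. The images of the $m_j$ in $K/H$ have the same Fourier coefficients, so
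they coincide. A point of their common support is a coset that meets every $Z(a_j)$.
By Step 2 it is contained in every $Z(a_j)$, which contradicts Step 3. Hence
$\Gamma=\Gamma_d$ has all the required properties for some $d$.
\end{proof}

\section{The Main Result}

Let $A$ be a nonempty subset of $X$. We consider the following conditions on the
response.
\begin{itemize}
\item[\textbf{(C1)}] System \eqref{resp} has a solution $y(t)$ that stays in a compact
set $\Lambda_y$ for $t\ge0$.
\item[\textbf{(C2)}] No function $v:\R\to\Lambda_y$ is a response to every $a\in A$.
\item[\textbf{(C3)}] For each $\eta\in\Lambda_y$ there are $a,b\in A$ with
$G(a(0),\eta)\ne G(b(0),\eta)$.
\end{itemize}
Condition (C1) is necessary for the existence of an unpredictable solution. Condition
(C3) implies (C2), since a common response $v$ satisfies $G(a(0),v(0))=v'(0)$ for all
$a\in A$. In forming $\omega(x,y)$ we put $y(t)=y(0)$ for $t<0$.

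\begin{theorem}\label{main}
\begin{itemize}
\item[(a)] If $A$ is sensitive, then every response system satisfying \textup{(C1)}
and \textup{(C2)} has an unpredictable solution $\ty$. It can be chosen so that
$(x,\ty)\in\omega(x,y)$ and so that $x$ and $\ty$ satisfy Definition \ref{unp} with the
same sequences.
\item[(b)] Assume \textup{(D1)} and \textup{(D2)}. If $A$ is not sensitive, then there
are $q$ and a $C^\infty$ function $G$ with the following properties. Conditions
\textup{(A2)} and \textup{(C3)} hold with $\R^q$ in place of $\Lambda_y$. All
solutions of \eqref{resp} approach one quasi-periodic solution as $t\to\infty$. No
response to any $a\in X$ is unpredictable.
\end{itemize}
Thus, under \textup{(D1)} and \textup{(D2)}, conditions \textup{(C1)} and
\textup{(C2)} guarantee an unpredictable solution if and only if $A$ is sensitive. The
same is true with \textup{(C3)} in place of \textup{(C2)}.
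\end{theorem}

\begin{proof}
(a) By (C1), $y$ is bounded and Lipschitz, so $\Omega=\omega(x,y)$ is compact and
invariant. The projection $\pi(a,v)=a$ maps $\Omega$ onto $X$. Passing to the limit in
the integral form of \eqref{resp}, we find that for each $(a,v)\in\Omega$ the function
$v:\R\to\Lambda_y$ is a response to $a$. Choose
\begin{equation}\label{choice}
\text{an irreducible set }Y\subset\Omega\quad\text{and a point }z=(x,\ty)\in Y .
\end{equation}
Then $\ty$ is a bounded, uniformly continuous solution of \eqref{resp}.

Let $S$ be the compact set of second components of points of $\Omega$. For each
$a\in A$, the responses to $a$ that lie in $S$ form a closed set. By (C2) these closed
sets have empty intersection. Hence there are $a_1,\dots,a_l\in A$ with no common
response in $S$. Apply Lemma \ref{lift}(ii) to them, and write $z_j=(a_j,v_j)$ for
$0\le j\le l$. We claim that for some $j\ge1$ and $t_*\in\R$,
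\begin{equation}\label{both}
a_j(t_*)\ne a_0(t_*)\qquad\text{and}\qquad v_j(t_*)\ne v_0(t_*).
\end{equation}
Suppose not, and fix $j$ and $t$. If $a_j(t)=a_0(t)$, then
$v_0'(t)=G(a_j(t),v_0(t))$. If $a_j(t)\ne a_0(t)$, then $a_j$ and $a_0$ differ
throughout a neighborhood of $t$. So $v_0=v_j$ on that neighborhood, and again
$v_0'(t)=G(a_j(t),v_0(t))$. Thus $v_0\in S$ is a response to each of $a_1,\dots,a_l$,
which is a contradiction.

By \eqref{both}, the test \eqref{test} applies to both $x$ and $\ty$, with the same
$\mu_n=\mu_{n,j}$, $s_n$ and $t_*$. This proves (a).

\smallskip
(b) Choose distinct $a_1,\dots,a_l\in A$ that form a non-sensitive set. Necessarily
$l\ge2$. Take $D$ and $\Gamma$ from Lemma \ref{phase}, and put
\[
\widehat\Gamma=\{(a(0),w):(a,w)\in\Gamma\}\subset\R^p\times\C^d .
\]
This set is compact. By (D2), its section over $a(0)$ is $\Gamma(a)$.

\emph{Construction of $G$.} Let $(\xi,w)\notin\widehat\Gamma$. The section over $\xi$
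is compact and convex, possibly empty, and it does not contain $w$. Hence there is a
unit vector $\theta\in\C^d$ with $\langle\theta,w-\zeta\rangle>0$ for every $\zeta$ in
that section. By compactness of $\widehat\Gamma$, there is an open ball $B$ about
$(\xi,w)$ such that
\[
\langle\theta,w'-\zeta\rangle>0\qquad\text{whenever }(\xi',w')\in B\text{ and }
(\xi',\zeta)\in\widehat\Gamma .
\]
In particular, $B$ does not meet $\widehat\Gamma$. Countably many such balls $B_n$,
with vectors $\theta_n$, cover the complement of $\widehat\Gamma$. Choose smooth
functions $\varphi_n\ge0$ that are positive exactly on $B_n$ and satisfy
$\|\varphi_n\|_{C^n}\le2^{-n}$. The sums
\[
\rho=\sum_{n\ge1}\varphi_n,\qquad \Phi=\sum_{n\ge1}\varphi_n\theta_n
\]
are smooth, bounded and globally Lipschitz. Both vanish on $\widehat\Gamma$, the
function $\rho$ is positive elsewhere, and
\begin{equation}\label{monotone}
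\langle\Phi(\xi,w),w-\zeta\rangle>0\qquad\text{if }(\xi,\zeta)\in\widehat\Gamma
\text{ and }(\xi,w)\notin\widehat\Gamma .
\end{equation}
Let $q=2d+p+1$, write $y=(w,u)\in\C^d\times\R^{p+1}$, and define the response system by
\begin{equation}\label{counter}
w'=\ii Dw-\Phi(x,w),\qquad u'=-u+\rho(x,w)\,(1,x).
\end{equation}
Its right-hand side is smooth and satisfies (A2) on $\Lambda_x\times\R^q$.

\emph{Condition \textup{(C3)}.} Suppose that for some $(w,u)$ the right-hand side
takes the same value at $a_1(0),\dots,a_l(0)$. Then $\rho(a_j(0),w)$ is a number
$\rho_0$ independent of $j$, and $\rho_0\,a_j(0)$ is also independent of $j$. The
points $a_j(0)$ are distinct, so $\rho_0=0$. This means that
$w\in\bigcap_j\Gamma(a_j)$, which is impossible.

\emph{Absence of unpredictable responses.} Let $(w,u)$ be a response to $a\in X$. Pick
$\zeta_0\in\Gamma(a)$ and put $\zeta(t)=e^{\ii tD}\zeta_0$. Then
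$(a(t),\zeta(t))\in\widehat\Gamma$ for all $t$, and
\begin{equation}\label{lyap}
\frac12\frac{d}{dt}\|w(t)-\zeta(t)\|^2
=-\langle\Phi(a(t),w(t)),w(t)-\zeta(t)\rangle\le0 .
\end{equation}
So $w$ and $w'$ are bounded on $[0,\infty)$. The inner product in \eqref{lyap} is
nonnegative, integrable and uniformly continuous there, and hence it tends to zero.
By \eqref{monotone}, every limit point of $(a(t),w(t))$ as $t\to\infty$ lies in
$\widehat\Gamma$. Therefore $\Phi(a(t),w(t))$ and $\rho(a(t),w(t))$ tend to zero, and
so does $u(t)$. It follows that every element of $\omega(w,u)$ has the form
$(e^{\ii tD}w_0,0)$. An unpredictable response would belong to its own $\omega$-limit
set and would thus be quasi-periodic, which is impossible.

\emph{Convergence.} Now let $a=x$, so that $\Gamma(x)=\{\zeta_0\}$. The function
$(\zeta(t),0)$ is a quasi-periodic solution of \eqref{counter}. Choose
$\mu_n\to\infty$ with $x(\mu_n)\to x(0)$. For any solution $(w,u)$, all limit points
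of $w(\mu_n)$ and of $\zeta(\mu_n)$ lie in $\Gamma(x)$. Hence
$\|w(\mu_n)-\zeta(\mu_n)\|\to0$. By \eqref{lyap}, $\|w(t)-\zeta(t)\|\to0$ as
$t\to\infty$.
\end{proof}

\begin{remark}
Theorem \ref{main}(a) contains the criterion of \cite{TFA}, including its conclusion
for the coupled system. Indeed, (A1) implies (C3) for the pair supplied by Lemma
\ref{basic}(ii). It is therefore enough to check $G(a(0),\eta)\ne G(b(0),\eta)$ on
$\Lambda_y$ for \emph{one pair of states}, and this pair depends on the drive alone.
The proof of (a) does not use equation \eqref{drive}, so $x$ may be any unpredictable
function.

In (b), any two solutions of the response approach each other. Thus the auxiliary
system test for synchronization \cite{Abarbanel} cannot compensate for a set $A$ that
is not sensitive.
\end{remark}

Call the coupling \emph{nowhere trivial} if $G(\cdot,\eta)$ is nonconstant on
$\Lambda_x$ for each $\eta\in\Lambda_y$. This is (C3) with $A=X$, so Theorem
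\ref{main} and Lemma \ref{basic}(iii) give the following result.

\begin{corollary}\label{wm}
If the flow on $X$ is weakly mixing, then every response system with \textup{(C1)} and
a nowhere trivial coupling has an unpredictable solution. Under \textup{(D1)} and
\textup{(D2)}, only weakly mixing drives have this property.
\end{corollary}

We turn to individual responses. Part (a) below adapts the dichotomy of Glasner and
Weiss \cite{GW93} for transitive systems with an invariant measure of full support.

\begin{theorem}\label{gs}
Assume \textup{(C1)}, and let $\ty$ be chosen as in \eqref{choice}.
\begin{itemize}
\item[(a)] Under \textup{(D1)}, the solution $\ty$ is either unpredictable or almost
periodic.
\item[(b)] Suppose that GS occurs, in the sense that there is a continuous
$\psi:\Lambda_x\to\R^q$ with $\|v(t)-\psi(x(t))\|\to0$ for every solution $v$ of
\eqref{resp} that stays in $\Lambda_y$ for $t\ge0$. Then $\ty=\psi\circ x$.

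Under \textup{(D1)}, system \eqref{resp} has an unpredictable solution in $\Lambda_y$
if and only if it has no almost periodic solution in $\Lambda_y$.

If the flow on $X$ is weakly mixing, then \eqref{resp} has an unpredictable solution
in $\Lambda_y$ if and only if there is no $\eta_*\in\Lambda_y$ with $G(\xi,\eta_*)=0$
for all $\xi\in\Lambda_x$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Suppose that $\ty$ is not unpredictable, and let $\epsilon>0$. We claim that $z$
has an open neighborhood $W$ in $Y$ such that
\begin{equation}\label{equi}
\sigma^\mu z\in W\quad\Longrightarrow\quad
\sup_{t\in\R}\|\ty(t+\mu)-\ty(t)\|\le\epsilon .
\end{equation}
Otherwise there are real $\mu_n,s_n$ with $\sigma^{\mu_n}z\to z$ and
$\|\ty(s_n+\mu_n)-\ty(s_n)\|>\epsilon$. Since $z\in\omega(z)$, there are arbitrarily
large $\tau$ with $\sigma^\tau z$ arbitrarily close to $z$. Adding such a number to
$\mu_n$, and then another to $s_n$, we arrange that $\mu_n,s_n\ge n$ while keeping both
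properties. Then \eqref{test} holds for $\ty$ along a subsequence, with $t_*=0$. This
contradiction proves the claim.

By Lemma \ref{lift}(iii), $W$ has positive measure for an invariant probability
measure. By Khintchine's recurrence theorem, the set of $\tau$ with
$W\cap\sigma^{-\tau}W\ne\emptyset$ is relatively dense. For each such $\tau$, Lemma
\ref{lift}(i) gives $\mu$ with $\sigma^\mu z\in W$ and $\sigma^{\mu+\tau}z\in W$. By
\eqref{equi}, $\sup_t\|\ty(t+\tau)-\ty(t)\|\le2\epsilon$. Thus $\ty$ is almost
periodic.

(b) GS gives $\Omega=\{(a,\psi\circ a):a\in X\}$, so $\ty=\psi\circ x$. Suppose that
$v_*$ is an almost periodic solution in $\Lambda_y$, possibly constant. Every solution
$v$ in $\Lambda_y$ satisfies $\|v(t)-v_*(t)\|\to0$, so $\omega(v)=\omega(v_*)$
consists of almost periodic functions. Hence $v$ is not unpredictable. This proves the
``only if'' part of both equivalences.

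The ``if'' part of the first equivalence follows from (a). For the second, suppose
that the flow is weakly mixing and that $\ty$ is not unpredictable. For any $t$, apply
Lemma \ref{lift}(ii) to the sensitive set $\{x,\sigma^tx\}$. By \eqref{test}, the
second components of $z_0,z_1,z_2$ coincide, so $\psi\circ x=\psi\circ\sigma^tx$. Thus
$\ty$ is a constant $\eta_*\in\Lambda_y$. Since it solves \eqref{resp}, the function
$G(\cdot,\eta_*)$ vanishes on $\Lambda_x$.
\end{proof}

\begin{remark}
In \cite{TFA} the unpredictable solution is sought as a translate $y(t+T)$ of a given
solution, with $T$ depending on a prescribed accuracy and a compact interval. In
general no such translate is unpredictable. For $y'=-y+x(t)$, for example, all
solutions but one are unbounded on $\R$. Theorem \ref{gs}(b) shows that
$\psi\circ x$ should be used instead.
\end{remark}

Finally, we show that (C2) holds typically, with no further assumption on the drive.
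Fix a sensitive pair $\{a,b\}$ and a $C^1$ function $\ell:\R^p\to\R$ with
$\ell(a(0))\ne\ell(b(0))$. By Lemma \ref{basic}(ii), these can always be chosen with
$\ell$ a coordinate function.

\begin{theorem}\label{generic}
Let $q\ge1$ and let $G$ be of class $C^1$. For Lebesgue almost every $k\in\R^q$ there
is an at most countable set $E_k\subset\R^q$ with the following property. If
$c\notin E_k$ and the system
\begin{equation}\label{family}
y'=G(x(t),y)+\ell(x(t))\,k+c
\end{equation}
has a solution bounded on $[0,\infty)$, then it has an unpredictable solution.

Moreover, for each compact $\Lambda_y$, the right-hand sides satisfying \textup{(C2)}
with $A=\{a,b\}$ form an open and dense subset of
$C(\Lambda_x\times\Lambda_y,\R^q)$.
\end{theorem}

\begin{proof}
The functions $a$ and $b$ solve \eqref{drive}, so they are $C^1$. Hence
\[
R(t,\eta)=\frac{G(b(t),\eta)-G(a(t),\eta)}{\ell(a(t))-\ell(b(t))}
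\]
is defined and $C^1$ for $t$ near $0$ and all $\eta\in\R^q$. By Sard's theorem, almost
every $k$ is a regular value of $R(0,\cdot):\R^q\to\R^q$. For such $k$ the set
$S_k=\{\eta:R(0,\eta)=k\}$ is discrete, and therefore at most countable.

Suppose that $v$ is a response of \eqref{family} to both $a$ and $b$. Subtracting the
two equations gives $R(t,v(t))=k$ near $t=0$. Thus $\eta=v(0)$ lies in $S_k$, and
differentiation gives $v'(0)=-R_\eta(0,\eta)^{-1}R_t(0,\eta)$. Consequently, $c$
belongs to
\[
E_k=\big\{-R_\eta(0,\eta)^{-1}R_t(0,\eta)-G(a(0),\eta)-\ell(a(0))\,k
\ :\ \eta\in S_k\big\}.
\]
For $c\notin E_k$, condition (C2) therefore holds for every $\Lambda_y$, and Theorem
\ref{main}(a) applies.

Density follows by approximating a continuous right-hand side with a $C^1$ one and
choosing $k$ and $c$ small. To prove openness, let $G_n\to G$ uniformly on
$\Lambda_x\times\Lambda_y$, and suppose that each $G_n$ admits a common response
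$v_n:\R\to\Lambda_y$ to $a$ and $b$. The $v_n$ are uniformly Lipschitz, so a
subsequence converges to a common response for $G$. Hence the set on which (C2) fails
is closed.
\end{proof}

\begin{remark}
The bias $c$ cannot be omitted from Theorem \ref{generic}. If $\ell>0$ on $\Lambda_x$
and $G(\xi,\eta)=-\ell(\xi)\eta$, then for $c=0$ and every $k$ all solutions of
\eqref{family} tend to $k$.
\end{remark}

\section{An Example}

Let $\phi$ be a scalar unpredictable function, such as the one built from the logistic
map in \cite{AF17} and used in \cite{TFA}. We let it modulate the Rayleigh parameter
of a biased Lorenz system \cite{Lorenz}:
\begin{equation}\label{lorenz}
\begin{aligned}
y_1'&=\alpha(y_2-y_1)+c,\\
y_2'&=(\gamma+\kappa\phi(t))\,y_1-y_2-y_1y_3,\\
y_3'&=y_1y_2-\beta y_3 .
\end{aligned}
\end{equation}
The coupling vanishes on the plane $y_1=0$, so (A1) fails there. We show that
\eqref{lorenz} has an unpredictable solution for all $\alpha,\beta>0$, $\gamma\in\R$,
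$\kappa\ne0$ and $c\ne0$.

Choose $\lambda>0$ with $4\lambda\alpha>\kappa^2\sup_t\phi(t)^2$, and put
$L=\lambda y_1^2+y_2^2+(y_3-\lambda\alpha-\gamma)^2$. Along solutions,
\[
\tfrac12L'=-\lambda\alpha y_1^2+\kappa\phi(t)y_1y_2-y_2^2-\beta y_3^2
+\lambda cy_1+\beta(\lambda\alpha+\gamma)y_3 .
\]
The quadratic part is negative definite, uniformly in $t$. Hence $L'<0$ outside a
ball, and (C1) holds.

By Lemma \ref{basic}(ii), $\omega(\phi)$ contains a sensitive pair $\{a,b\}$ with
$a(0)\ne b(0)$. A common response $v$ would satisfy $\kappa(a(t)-b(t))v_1(t)=0$, so
that $v_1=0$ near $t=0$. On that interval the first equation gives $v_2=-c/\alpha$,
and the second gives $0=v_2'=c/\alpha$. This is impossible. Thus (C2) holds, and
Theorem \ref{main}(a) provides an unpredictable solution.

The restriction $c\neq0$ cannot be dropped. If $c=0$ and
$\sup_t|1+\gamma+\kappa\phi(t)|<2$, then the derivative of
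$y_1^2/\alpha+y_2^2+y_3^2$ is uniformly negative definite. All solutions then tend to
zero, and none is unpredictable.

The same function $L$, with $\kappa=0$, applies to the additively forced Lorenz system
of \cite{TFA}, since bounded additive inputs contribute only terms of degree at most
one to $L'$. That coupling satisfies (A1). The existence of its unpredictable
solution, inferred in \cite{TFA} from numerical evidence of GS, therefore follows
from Theorem \ref{main}(a) for all positive values of the Lorenz parameters.

\section{Concluding Remarks}

A response with a bounded solution inherits unpredictability as soon as the coupling
distinguishes the motions of one sensitive set of the drive. This is the case for an
open and dense set of couplings in every dimension. For drives satisfying (D1) and
(D2), no other sets of motions can serve this purpose.

The converse has been proved only under those two conditions, and we do not know
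whether (D1) can be removed from it. Also, no stability is claimed for the
unpredictable solution. Without GS, the inclusion $(x,\ty)\in\omega(x,y)$ says only
that the given bounded solution reproduces arbitrarily long pieces of $\ty$ with
arbitrary accuracy.

\end{document}
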